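\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nine lattices from one contraction formula]{Partial-skew-orthogonal polynomials and nine integrable lattices from one contraction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, He, Hu and Li proved that nine integrable lattices have Pfaffian tau-functions, with partial-skew-orthogonal polynomials (PSOPs) as wave functions. We give a short and self-contained proof of their result. Pfaffians of even and odd order are the components of a single exterior form, and a one-line computation shows that contraction with a vector preserves the shape of this form. Two bilinear identities follow, whose parameters are polynomials of degree at most one. Every lattice and every linear relation for the PSOPs is then obtained by substituting for the parameters. In particular, the coupled lattice used for convergence acceleration is a special case of the lattice identity of Lotka--Volterra type.
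\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deforming the weight of a family of orthogonal polynomials is a classical way of solving the Toda lattice. For a skew-symmetric inner product the same idea leads to the Pfaff lattice \cite{AHM}, whose tau-functions are labelled by even integers. The partition functions of the Bures ensemble \cite{FK} are Pfaffians for every number of particles, and this led Chang, He, Hu and Li \cite{CHHL} to the partial-skew-orthogonal polynomials (PSOPs). Their main result, which they state one lattice at a time, can be summarized as follows.

\begin{theorem}\label{main}
Let the moments undergo one of the nine deformations described in Sections \ref{sec:is} and \ref{sec:alg}. Then the Pfaffians \eqref{tau} are tau-functions of the corresponding lattice, and the PSOPs \eqref{psop} satisfy the accompanying linear relations. The lattices are two generalized Lotka--Volterra (gLV) lattices, five Toda lattices of BKP type (B-Toda lattices), and two lattices that serve as algorithms. For the weights of Section \ref{sec:is}, the tau-functions are also multiple integrals.
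\end{theorem}

The proof in \cite{CHHL} has the same two stages for each deformation. First, every shifted or differentiated tau-function and polynomial is rewritten as a bordered Pfaffian. This uses derivative and addition formulae of Wronski and Gram type, each in an even and an odd version, together with further formulae obtained by induction. Second, the results are matched with quadratic Pfaffian identities, again once for each parity; sixteen such instances are displayed. The later treatments by Li \cite{Li} and by Li and Yu \cite{LY} follow the same method. Another approach goes through the large BKP hierarchy \cite{KL,vdL,OST}, where Fay identities are extracted from a fermionic bilinear identity. It explains the flows of Wronski type, but it needs the boson--fermion correspondence, and the Gram-type deformations of \cite{CHHL} still have to be fitted into it. For a recent multicomponent theory based on skew factorization, see \cite{Man}.

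Our proof has no counterpart of the first stage, and it quotes no Pfaffian identity beyond the definition and the row expansion. Lemma \ref{contr}, whose proof is one line, gives a four-term relation valid for both parities. Two choices of vectors in that relation give Theorem \ref{master}. The rest is substitution. Parity enters only for the last lattice, whose statement itself depends on parity.

Several ingredients are classical. Corollary \ref{four} combines the two standard quadratic identities \cite{Hir}; their history is told in \cite{Knu}, and Dress and Wenzel \cite{DW} prove a more general identity by exterior algebra. Lemma \ref{contr} is an explicit instance of the fact that Clifford multiplication by a vector preserves pure spinors \cite{Che}, and in coordinates it is the Gram-type addition formula. Formula \eqref{heine} is an algebraic version of the Sato-type formulae in \cite{AHM,LY}. Identities \eqref{A} and \eqref{B} are of Fay and Miwa type \cite{vdL,Miwa}, and the passage from discrete to continuous flows by expanding in a parameter is also standard. What we contribute is their direct derivation and the reduction of all of Theorem \ref{main} to them. This includes the ninth lattice, which is handled as a separate system in \cite{CHHL,Li}.

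Section \ref{sec:psop} introduces the PSOPs and proves the two identities. Section \ref{sec:is} treats the gLV and B-Toda lattices, and Section \ref{sec:alg} the two algorithms. Section \ref{sec:conc} contains some closing comments. The multiple integrals are derived in Appendix \ref{app}.

\section{Partial-skew-orthogonal polynomials and two bilinear identities}\label{sec:psop}

\subsection{Pfaffians of both parities}

Let $E$ be a vector space over a field of characteristic zero. By a \emph{pair} $(\beta,\mu)$ we mean a linear form $\beta$ and an alternating bilinear form $\mu$ on $E$. Products of forms are exterior products, normalized by $(\alpha\beta)(f,g)=\alpha(f)\beta(g)-\alpha(g)\beta(f)$. To each pair we attach the inhomogeneous form
\[
\Omega=(1+\beta)\exp\mu=1+\beta+\mu+\beta\mu+\tfrac12\mu^2+\cdots .
\]
The definition of the Pfaffian and its expansion along the first row give
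\[
\Omega(f_1\wedge\dots\wedge f_n)=
\begin{cases}\Pf(f_1,\dots,f_n),& n\text{ even},\\ \Pf(d_0,f_1,\dots,f_n),& n\text{ odd},\end{cases}
\]
where the entries are $\Pf(f,g)=\mu(f,g)$ and $\Pf(d_0,f)=\beta(f)$.

\begin{lemma}\label{contr}
Let $\xi\in E$ satisfy $\beta(\xi)=1$. Put $\hat\beta=\mu(\xi,\cdot)$ and $\hat\mu=\mu+\hat\beta\beta$, and let $\hat\Omega$ be the form of the pair $(\hat\beta,\hat\mu)$. Then $\Omega(\xi\wedge U)=\hat\Omega(U)$ for every multivector $U$.
\end{lemma}

\begin{proof}
The contraction $\iota_\xi$ is an antiderivation, and $\hat\beta\hat\beta=0$. Hence
\[
\iota_\xi\Omega=\bigl(1+(1-\beta)\hat\beta\bigr)\exp\mu=(1+\hat\beta)(1+\hat\beta\beta)\exp\mu=(1+\hat\beta)\exp\hat\mu.\qedhere
\]
\end{proof}

\begin{coro}\label{four}
For $f,g,h\in E$ and $Y=y_1\wedge\dots\wedge y_m$ with $y_i\in E$,
\begin{equation}\label{eq:four}
\Omega(Y)\,\Omega(f\wedge g\wedge h\wedge Y)=\sum_{\mathrm{cyc}}\Omega(f\wedge Y)\,\Omega(g\wedge h\wedge Y),
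\end{equation}
where the sum is over the three cyclic permutations of $f,g,h$.
\end{coro}

\begin{proof}
The identity is polynomial in the values of $\beta$ and $\mu$ on the $m+3$ vectors. We may therefore take these values to be independent indeterminates, so that no $\Omega(y_1\wedge\dots\wedge y_j)$ vanishes. Applying Lemma \ref{contr} to suitable multiples of $y_1,\dots,y_m$ in turn, we see that $U\mapsto\Omega(Y\wedge U)/\Omega(Y)$ is the form of a pair. In the form of any pair, the part of degree three is the product of the parts of degrees one and two. This is \eqref{eq:four} with $Y$ written on the left, and moving $Y$ to the right multiplies every term by $(-1)^m$.
\end{proof}

\subsection{PSOPs as shifted tau-functions}

Now let $E$ be the space of polynomials in $x$, with moments $\beta_i=\beta(x^i)$ and $\mu_{i,j}=\mu(x^i,x^j)$. As in \cite{CHHL}, we write $i$ for the label $x^i$ and set $\Pf(i,z)=z^i$, $\Pf(d_0,z)=0$. The tau-functions and the PSOPs $P_n=T_n/\tau_n$ are defined by
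\begin{align}
\tau_{2n}&=\Pf(0,\dots,2n-1),&\tau_{2n+1}&=\Pf(d_0,0,\dots,2n),\label{tau}\\
T_{2n}(z)&=\Pf(0,\dots,2n,z),&T_{2n+1}(z)&=\Pf(d_0,0,\dots,2n+1,z).\label{psop}
\end{align}
Here $\tau_0=1$, and $\tau_n=T_n=0$ for $n<0$. Relations between the $\tau_n$ and $T_n$ will hold with no assumption of nondegeneracy. Relations between quotients are asserted wherever the denominators are nonzero.

For a polynomial $\phi$, put
\[
\phi X_n=\phi\wedge\phi x\wedge\dots\wedge\phi x^{n-1},\qquad \tau_n[\phi]=\Omega(\phi X_n).
\]
Thus $\tau_n[1]=\tau_n$, and $\tau_n[\phi]$ is the tau-function of the pair $(\beta(\phi\,\cdot),\mu(\phi\,\cdot,\phi\,\cdot))$. It is homogeneous of degree $n$ in $\phi$.

\begin{lemma}\label{wedge}
We have
\begin{equation}\label{heine}
T_n(z)=\tau_n[z-x].
\end{equation}
Moreover, if $\deg f\le m$, then for every scalar $r$,
\begin{equation}\label{div}
\phi f\wedge\phi\,(x-r)X_m=f(r)\,\phi X_{m+1}.
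\end{equation}
\end{lemma}

\begin{proof}
In the wedge product of the $zx^i-x^{i+1}$, $0\le i<n$, a nonzero term takes $zx^i$ for $i<j$ and $-x^{i+1}$ for $i\ge j$, for some $j$. Hence
\begin{equation}\label{expand}
(z-x)X_n=\sum_{j=0}^n(-1)^{n-j}z^j\;1\wedge\dots\wedge\widehat{x^j}\wedge\dots\wedge x^n.
\end{equation}
Applying $\Omega$ gives the expansion of \eqref{psop} along the row $z$, which proves \eqref{heine}.

In \eqref{div} it is enough to take $\phi=1$. The difference $f-f(r)$ is a combination of the $(x-r)x^i$ with $i<m$. These polynomials, preceded by $1$, are monic of degrees $0,\dots,m$, so their wedge product is $X_{m+1}$.
\end{proof}

\begin{remark}
The orthogonality of the PSOPs is not needed below, but it follows at once. For $\lambda=\mu(f,\cdot)$, formula \eqref{expand} gives $\mu(f,T_n)=(\Omega\lambda)(X_{n+1})$, while $\iota_f\Omega=(\beta(f)+\lambda-\beta\lambda)\exp\mu$. So $\mu(f,T_n)$ equals $\Omega(f\wedge X_{n+1})$ for even $n$, and $\beta(f)\tau_{n+1}-\Omega(f\wedge X_{n+1})$ for odd $n$. Taking $f=x^m$ with $0\le m\le 2n+1$, we obtain $\mu(T_{2n},x^m)=\tau_{2n+2}\delta_{m,2n+1}$ and $\mu(T_{2n+1},x^m)=-\tau_{2n+2}\beta_m$.
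\end{remark}

\subsection{Deformations and the two identities}

All the deformations in \cite{CHHL} are built from the following four.

\begin{define}
The \emph{Christoffel step by $\phi$} replaces $(\beta,\mu)$ with $(\beta(\phi\,\cdot),\mu(\phi\,\cdot,\phi\,\cdot))$. A \emph{Gram step} replaces it with any pair $(\hat\beta,\hat\mu)$ such that
\[
\hat\mu_{i,j}=\mu_{i,j}+\hat\beta_i\beta_j-\beta_i\hat\beta_j.
\]
A smooth dependence on $t$ is a \emph{Wronski flow} if $\p_t\beta_i=\beta_{i+1}$ and $\p_t\mu_{i,j}=\mu_{i+1,j}+\mu_{i,j+1}$. A smooth dependence on $s$ is a \emph{Gram flow} if $\p_s\mu_{i,j}=(\p_s\beta_i)\beta_j-\beta_i\,\p_s\beta_j$.
\end{define}

In the notation of \cite{CHHL}, the increment of $\mu_{i,j}$ in both Gram cases is $\Pf(d_0,d_1,i,j)$, where $\Pf(d_1,i)$ is $\hat\beta_i-\beta_i$ or $\p_s\beta_i$. For polynomials $a,b$ of degree at most one, let $\{a,b\}$ be the constant $ab'-a'b$.

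\begin{theorem}\label{master}
Let $a,b,c$ have degree at most one, and let $n\ge0$. For every pair,
\begin{equation}\label{A}\tag{A}
\{a,b\}\{b,c\}\{c,a\}\,\tau_{n+2}\,\tau_{n-1}[abc]+\sum_{\mathrm{cyc}}\{b,c\}\,\tau_{n+1}[a]\,\tau_n[bc]=0.
\end{equation}
If $\hat\tau$ denotes the tau-function after a Gram step, then
\begin{equation}\label{B}\tag{B}
\tau_n[a]\,\hat\tau_n[b]-\hat\tau_n[a]\,\tau_n[b]=\{a,b\}\bigl(\tau_{n+1}\,\hat\tau_{n-1}[ab]-\hat\tau_{n+1}\,\tau_{n-1}[ab]\bigr).
\end{equation}
\end{theorem}

\begin{proof}
For $n=0$, \eqref{A} follows from $\sum_{\mathrm{cyc}}\{b,c\}a=0$, and \eqref{B} is trivial. Let $n\ge1$. Both identities are polynomial and homogeneous in each of $a,b,c$, so we may assume that $a,b,c$ are monic of degree one. Then $\{a,b\}$ is the value of $a$ at the root of $b$.

Take $Y=abc\,X_{n-1}$. Three applications of \eqref{div} give
\begin{gather*}
ab\wedge Y=ab\,X_n,\qquad ca\wedge ab\wedge Y=\{c,b\}\,aX_{n+1},\\
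bc\wedge ca\wedge ab\wedge Y=\{c,b\}\{b,a\}\{c,a\}\,X_{n+2}.
\end{gather*}
The first two formulae remain true when $a,b,c$ are permuted cyclically. Hence \eqref{eq:four} with $(f,g,h)=(bc,ca,ab)$ is \eqref{A}.

Next, adjoin to $E$ a vector $\xi$ with $\beta(\xi)=1$ and $\mu(\xi,f)=\hat\beta(f)$ for all polynomials $f$. By Lemma \ref{contr}, $\Omega(\xi\wedge\phi X_m)=\hat\tau_m[\phi]$. Take $Y=ab\,X_{n-1}$. By \eqref{div},
\[
a\wedge Y=aX_n,\qquad b\wedge Y=bX_n,\qquad a\wedge b\wedge Y=\{a,b\}\,X_{n+1}.
\]
Hence \eqref{eq:four} with $(f,g,h)=(\xi,a,b)$ is \eqref{B}.
\end{proof}

\begin{coro}\label{flow}
Along a Wronski flow,
\begin{equation}\label{eps}
\tau_n[(1+\eps x)\phi]=\tau_n[\phi]+\eps\,\p_t\tau_n[\phi]+O(\eps^2).
\end{equation}
Along a Gram flow, \eqref{B} holds with $\p_s\tau$ in place of $\hat\tau$.
\end{coro}

\begin{proof}
The Christoffel step by $1+\eps x$ changes each moment by $\eps$ times its $t$-derivative, up to $O(\eps^2)$. So \eqref{eps} is the chain rule. For a Gram flow, the pair $(\beta+\eps\p_s\beta,\ \mu+\eps\p_s\mu)$ is a Gram step of $(\beta,\mu)$. For this step $\hat\tau=\tau+\eps\p_s\tau+O(\eps^2)$, and we take the coefficient of $\eps$ in \eqref{B}.
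\end{proof}

From now on, $\mathrm A(a,b,c)$ and $\mathrm B(a,b)$ denote the two identities with the indicated parameters. A parameter $z-x$ turns $\tau$ into $T$, by \eqref{heine}. When $1+\eps x$ is a parameter, we mean the coefficient of $\eps$, computed from \eqref{eps}.

\section{The seven lattices of Lotka--Volterra and Toda type}\label{sec:is}

In each case we fix the deformation and read off a linear relation and a bilinear equation. One division then gives the nonlinear lattice. Nonlinear equations for which no division is mentioned hold identically once the variables are expressed through $\tau$.

\subsection{The gLV lattices}

\subsubsection{The semi-discrete case}
Let $k\to k+1$ be the Christoffel step by $x$, and let $t$ be a Wronski flow. Then $\mathrm A(1,x,z-x)$ and $\mathrm A(1,x,1+\eps x)$ read
\begin{gather}
z\bigl(\tau_{n+1}^kT_n^{k+1}+\tau_{n+2}^kT_{n-1}^{k+1}\bigr)=\tau_n^{k+1}T_{n+1}^k+\tau_{n+1}^{k+1}T_n^k,\label{w1}\\
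\tau_{n+1}^k\p_t\tau_n^{k+1}-\tau_n^{k+1}\p_t\tau_{n+1}^k=\tau_{n+2}^k\tau_{n-1}^{k+1}-\tau_n^k\tau_{n+1}^{k+1}.\label{b1}
\end{gather}
Put $r_n^k=\tau_n^{k+1}/\tau_n^k$ and $v_n^k=\tau_{n+1}^k/\tau_n^{k+1}$. Dividing \eqref{b1} by $(\tau_n^{k+1})^2$ gives
\begin{equation}\label{n1}
\p_tv_n^k=\frac{v_n^kr_{n+1}^k}{v_{n-1}^kr_n^k}\,(v_{n-1}^k-v_{n+1}^k),\qquad v_n^kr_n^k=r_{n+1}^{k-1}v_n^{k-1}.
\end{equation}

\subsubsection{The full-discrete case}
Let $k\to k+1$ and $l\to l+1$ be the Christoffel steps by $x$ and by $1+x$. Then $\mathrm A(x,1+x,z-x)$ and $\mathrm A(1,x,1+x)$ read
\begin{gather}
(z+1)\tau_{n+1}^{k+1,l}T_n^{k,l+1}+\tau_n^{k+1,l+1}T_{n+1}^{k,l}=z(z+1)\tau_{n+2}^{k,l}T_{n-1}^{k+1,l+1}+z\tau_{n+1}^{k,l+1}T_n^{k+1,l},\label{w2}\\
\tau_{n+2}^{k,l}\tau_{n-1}^{k+1,l+1}-\tau_n^{k,l+1}\tau_{n+1}^{k+1,l}=\tau_n^{k+1,l+1}\tau_{n+1}^{k,l}-\tau_n^{k+1,l}\tau_{n+1}^{k,l+1}.\label{b2}
\end{gather}
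The variables
\begin{equation}\label{uvw}
u_n^{k,l}=\tau_n^{k+1,l}/\tau_n^{k,l},\qquad v_n^{k,l}=\tau_{n+1}^{k,l}/\tau_n^{k,l},\qquad w_n^{k,l}=\tau_n^{k,l+1}/\tau_n^{k,l}
\end{equation}
satisfy, for any $\tau$,
\begin{equation}\label{triv}
v_n^{k+1,l}u_n^{k,l}=v_n^{k,l}u_{n+1}^{k,l},\qquad v_n^{k,l+1}w_n^{k,l}=v_n^{k,l}w_{n+1}^{k,l},\qquad u_n^{k,l+1}w_n^{k,l}=w_n^{k+1,l}u_n^{k,l}.
\end{equation}
Dividing \eqref{b2} by $\tau_{n+1}^{k,l}\tau_n^{k+1,l+1}$ gives the remaining equation,
\begin{equation}\label{n2}
\frac{v_{n+1}^{k,l}}{v_{n-1}^{k+1,l+1}}=1+\frac{u_{n+1}^{k,l}}{u_n^{k,l+1}}-\frac{w_{n+1}^{k,l}}{w_n^{k+1,l}}.
\end{equation}
We have proved the following.

\begin{theorem}\label{thm:glv}
Under the respective deformations, the Pfaffians \eqref{tau} solve the gLV lattices \eqref{n1} and \eqref{triv}--\eqref{n2}, and the PSOPs satisfy \eqref{w1} and \eqref{w2}.
\end{theorem}

\begin{remark}\label{rem:w}
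For a weight $d\nu$ and a skew kernel $\omega$, let
\begin{equation}\label{mom}
\beta(f)=\int f\,d\nu,\qquad \mu(f,g)=\iint f(x)g(y)\,\omega(x,y)\,d\nu(x)\,d\nu(y).
\end{equation}
Multiplying $d\nu$ by $\phi$ is a Christoffel step, and multiplying it by $e^{tx}$ is a Wronski flow. So the theorem applies, for any kernel, to the weights $x^ke^{tx}\rho(x)dx$ and $x^k(1+x)^l\rho(x)dx$. The tau-functions are then the multiple integrals \eqref{int}.
\end{remark}

\subsection{The B-Toda lattices}

\subsubsection{Dimension $2+1$}
Let $t$ be a Wronski flow and $s$ a Gram flow. Put $u_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$ and $b_n=\p_s\log\tau_n$. By Corollary \ref{flow}, we may use $\mathrm B(1,z-x)$ and $\mathrm B(1,1+\eps x)$ with $\p_s\tau$ in place of $\hat\tau$. They read
\begin{gather*}
\tau_n\p_sT_n-T_n\p_s\tau_n=T_{n-1}\p_s\tau_{n+1}-\tau_{n+1}\p_sT_{n-1},\\
\tau_n\p_s\p_t\tau_n-\p_s\tau_n\,\p_t\tau_n=\tau_{n+1}\p_s\tau_{n-1}-\tau_{n-1}\p_s\tau_{n+1}.
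\end{gather*}
Dividing both by $\tau_n^2$, we obtain
\begin{gather}
\p_sP_n+u_n\p_sP_{n-1}=u_n(b_{n+1}-b_{n-1})P_{n-1},\label{w3}\\
\p_tb_n=u_n(b_{n-1}-b_{n+1}),\qquad \p_su_n=u_n(b_{n+1}-2b_n+b_{n-1}).\label{n3}
\end{gather}

\subsubsection{Dimension $1+1$}
Let $t$ be both a Wronski flow and a Gram flow. The same substitutions give \eqref{w3} and \eqref{n3} with $s=t$. In addition, $\mathrm A(1,1+\eps x,z-x)$ reads
\[
\tau_{n+1}(z+\p_t)T_n=\tau_nT_{n+1}+T_n\p_t\tau_{n+1}-\tau_{n+2}T_{n-1},
\]
that is,
\begin{equation}\label{mixed}
(z+\p_t)P_n=P_{n+1}+(b_{n+1}-b_n)P_n-u_nu_{n+1}P_{n-1}.
\end{equation}
Add to \eqref{mixed} the same relation for $n-1$, multiplied by $u_n$, and remove the derivatives by \eqref{w3}. The result is the four-term recurrence
\begin{multline}\label{w4}
z(P_n+u_nP_{n-1})=P_{n+1}+(b_{n+1}-b_n+u_n)P_n\\
-u_n(b_{n+1}-b_n+u_{n+1})P_{n-1}-u_n^2u_{n-1}P_{n-2},
\end{multline}
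with $u_0=b_0=0$. For $\Phi=(P_0,P_1,\dots)^\top$, write \eqref{w4} and \eqref{w3} as $zL_1\Phi=L_2\Phi$ and $L_1\p_t\Phi=B_2\Phi$, where $L_1$ is unit lower bidiagonal. Put $L=L_1^{-1}L_2$ and $B=L_1^{-1}B_2$. Differentiating $z\Phi=L\Phi$ gives the Lax equation $\p_tL=[B,L]$, because the $P_n$ are linearly independent.

\subsubsection{Dimension $1+2$}
Let $k\to k+1$ be a Gram step, and let $t$ be a Wronski flow. Then $\mathrm B(1,z-x)$ and $\mathrm B(1,1+\eps x)$ read
\begin{gather}
\tau_n^kT_n^{k+1}-\tau_n^{k+1}T_n^k=\tau_{n+1}^{k+1}T_{n-1}^k-\tau_{n+1}^kT_{n-1}^{k+1},\label{w5}\\
\tau_n^k\p_t\tau_n^{k+1}-\tau_n^{k+1}\p_t\tau_n^k=\tau_{n+1}^k\tau_{n-1}^{k+1}-\tau_{n+1}^{k+1}\tau_{n-1}^k.\label{b5}
\end{gather}
With $r_n^k$ and $v_n^k$ as in \eqref{n1}, dividing \eqref{b5} by $(\tau_n^k)^2$ gives
\begin{equation}\label{n5}
\p_tr_n^k=\frac{v_n^kr_n^k}{v_{n-1}^kr_{n-1}^k}\,(r_{n-1}^k-r_{n+1}^k),\qquad v_n^kr_n^k=r_{n+1}^{k-1}v_n^{k-1}.
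\end{equation}

\subsubsection{The full-discrete case in three dimensions}
Let $k\to k+1$ be a Gram step, and let $l\to l+1$ be the Christoffel step by $1+x$. Then $\mathrm B(1+x,z-x)$ and $\mathrm B(1,1+x)$ read
\begin{gather}
\tau_n^{k+1,l+1}T_n^{k,l}-\tau_n^{k,l+1}T_n^{k+1,l}=(z+1)\bigl(\tau_{n+1}^{k,l}T_{n-1}^{k+1,l+1}-\tau_{n+1}^{k+1,l}T_{n-1}^{k,l+1}\bigr),\label{w6}\\
\tau_n^{k+1,l+1}\tau_n^{k,l}-\tau_n^{k,l+1}\tau_n^{k+1,l}=\tau_{n+1}^{k,l}\tau_{n-1}^{k+1,l+1}-\tau_{n+1}^{k+1,l}\tau_{n-1}^{k,l+1}.\label{b6}
\end{gather}
Replace $n$ by $n+1$ in \eqref{b6} and divide by $\tau_{n+1}^{k,l+1}\tau_{n+1}^{k+1,l}$. In the variables \eqref{uvw} we obtain \eqref{triv} together with
\begin{equation}\label{n6}
\frac{u_{n+1}^{k,l+1}}{u_{n+1}^{k,l}}=1+\frac{v_{n+1}^{k,l}w_n^{k+1,l}}{w_{n+1}^{k,l}v_n^{k+1,l}}-\frac{v_{n+1}^{k+1,l}}{v_n^{k,l+1}}.
\end{equation}

\subsubsection{The full-discrete case in two dimensions}
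Let $k\to k+1$ be both a Gram step and the Christoffel step by $1+x$. The previous case applies to $\tau_n^{k,l}=\tau_n^{k+l}$ and $T_n^{k,l}=T_n^{k+l}$, for which $w=u$. It gives \eqref{w6} and \eqref{b6} with the two upper indices added, and
\begin{equation}\label{n7}
v_n^{k+1}u_n^k=v_n^ku_{n+1}^k,\qquad \frac{u_{n+1}^{k+1}}{u_{n+1}^k}=1+\frac{v_{n+1}^ku_n^{k+1}}{u_{n+1}^kv_n^{k+1}}-\frac{v_{n+1}^{k+1}}{v_n^{k+1}}.
\end{equation}
Collecting the five cases, we arrive at the next theorem.

\begin{theorem}\label{thm:toda}
Under the respective deformations, the Pfaffians \eqref{tau} solve the B-Toda lattice \eqref{n3}, its reduction $s=t$, and the lattices \eqref{n5}, \eqref{n6} and \eqref{n7}. The PSOPs satisfy \eqref{w3}, \eqref{w5} and \eqref{w6} in the corresponding cases. In dimension $1+1$ they also satisfy \eqref{mixed} and \eqref{w4}, and $\p_tL=[B,L]$.
\end{theorem}

\begin{remark}
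In \eqref{mom} on $\mathbb R_+$, take the kernel
\[
\omega_q(x,y)=\frac{q(x)-q(y)}{q(x)+q(y)},\qquad q>0.
\]
Multiplying the weight by $e^{sq(x)}$ is a Gram flow, since $\p_s$ cancels the denominator. This covers dimension $2+1$ and, for the Bures kernel $q=x$, dimension $1+1$. For $q=x/(x+2)$ we have $\omega_q=(x-y)/(xy+x+y)$, and
\[
(1+x)(1+y)\,\omega_q=\omega_q+(1+x)-(1+y).
\]
So multiplying the weight by $1+x$ is a Gram step as well as a Christoffel step. This covers the other three lattices, whose weights carry the factors $(1+x)^ke^{tx}$, $(1+x)^{k+l}$ and $(1+x)^k$. In all five cases the tau-functions are given by \eqref{int} and \eqref{schur}.
\end{remark}

\section{The two lattices used as algorithms}\label{sec:alg}

\subsection{The lattice for vector Pad\'e approximants}

Here the moments are those of \eqref{mom} for the weight $x^k(1+x)^l\rho(x)dx$, with $x^{-i}$ in place of $x^i$. Since $x^{-1}(1+x)=1+x^{-1}$, the shifts $(k,l)\to(k-1,l)$ and $(k,l)\to(k-1,l+1)$ act on these moments as the Christoffel steps by $x$ and by $1+x$. This is the only property we use.

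The wave functions are the reciprocal PSOPs $R_n/\tau_n$, where $R_n(z)=z^nT_n(1/z)=\tau_n[1-zx]$. Now $\mathrm A(1,1+x,1-zx)$ and $\mathrm A(1,x,1+x)$ read
\begin{gather}
\tau_n^{k-1,l+1}R_{n+1}^{k,l}=(z+1)\tau_{n+1}^{k,l}R_n^{k-1,l+1}-z\tau_{n+1}^{k-1,l+1}R_n^{k,l}+z(z+1)\tau_{n+2}^{k,l}R_{n-1}^{k-1,l+1},\label{w8}\\
\tau_{n+2}^{k,l}\tau_{n-1}^{k-2,l+1}=\tau_{n+1}^{k,l}\tau_n^{k-2,l+1}-\tau_{n+1}^{k-1,l+1}\tau_n^{k-1,l}+\tau_{n+1}^{k-1,l}\tau_n^{k-1,l+1}.\label{b8}
\end{gather}
Replace $k$ by $k+1$ in \eqref{b8} and divide by the first term on the right. In the variables \eqref{uvw} we obtain \eqref{triv} together with
\begin{equation}\label{n8}
\frac{v_{n+1}^{k+1,l}}{v_{n-1}^{k-1,l+1}}=1-\frac{w_{n+1}^{k,l}u_n^{k-1,l+1}}{u_{n+1}^{k,l}w_n^{k,l}}+\frac{u_n^{k-1,l+1}}{u_{n+1}^{k,l}}.
\end{equation}
This establishes the following.

\begin{theorem}\label{thm:pade}
For these moments, the Pfaffians \eqref{tau} solve \eqref{b8} and \eqref{n8}, and the reciprocal PSOPs satisfy \eqref{w8}.
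\end{theorem}

\subsection{The lattice for convergence acceleration}

For $k,l\ge0$, let $k\to k+1$ and $l\to l+1$ act on $\mu^{k,l}$ as the Christoffel steps by $x$ and by $x-1$, and let
\begin{equation}\label{beta9}
\beta_i^{k+1,l}=\beta_{i+1}^{k,l}+\mu_{0,i+1}^{k,l},\qquad \beta_i^{k,l+1}=\mu_{0,i+1}^{k,l}-\mu_{0,i}^{k,l}.
\end{equation}
The lattice involves a further label $c_0$, with $\Pf(c_0,i)=1$ and $\Pf(c_0,d_0)=\Pf(c_0,z)=0$, and the Pfaffians
\[
\sigma_{2n}^{k,l}=\Pf(c_0,d_0,0,\dots,2n-1)^{k,l},\qquad S_{2n}^{k,l}(z)=\Pf(c_0,d_0,0,\dots,2n,z)^{k,l}.
\]
The additional polynomials of \cite{CHHL} are $Q_{2n}=S_{2n}/\sigma_{2n}$. We shall apply \eqref{A} to a pair whose linear form is a derivative at a point. Write $\delta(f)=f(1)$ and $\delta'(f)=f'(1)$.

\begin{lemma}\label{dict}
The forms $\mu^{k,l}$ extend to $l=-1$, with the same Christoffel steps, in such a way that for all $k,l\ge0$,
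\begin{equation}\label{odd}
\tau_{2n-1}^{k,l}=\tau_{2n}^{k,l-1}\quad(n\ge1),\qquad (z-1)T_{2n-1}^{k,l}=T_{2n}^{k,l-1}-\tau_{2n}^{k,l}\quad(n\ge0).
\end{equation}
Moreover, the following two pairs have the indicated values of $\tau_{2n+1}$ and $T_{2n+1}$:
\[
\begin{array}{c|c|c}
\text{pair}&\tau_{2n+1}&T_{2n+1}\\[2pt]\hline
(\delta,\mu^{k,l})&\tau_{2n}^{k,l+1}&(z-1)T_{2n}^{k,l+1}\rule{0pt}{13pt}\\[3pt]
(\delta',\mu^{k,l-1})&\sigma_{2n}^{k,l}&(z-1)S_{2n}^{k,l}-\tau_{2n}^{k,l+1}
\end{array}
\]
\end{lemma}

\begin{proof}
For $l\ge1$ the hypotheses give
\[
\beta^{k,l}(f)=\mu^{k,l-1}(1,(x-1)f),\qquad \mu^{k,l}(f,g)=\mu^{k,l-1}((x-1)f,(x-1)g).
\]
For $l=0$ we take these formulae as the definition of $\mu^{k,-1}$. The first relation in \eqref{beta9} gives $\mu^{k+1,-1}(1,(x-1)f)=\mu^{k,-1}(x,x(x-1)f)$, so $k\to k+1$ is still the step by $x$.

We use $X_{m+1}=1\wedge(x-1)X_m$, a case of \eqref{div}. As $\delta$ vanishes on multiples of $x-1$, the pair $(\delta,\mu^{k,l})$ has $\tau_{2n+1}[\phi]=\phi(1)\,\tau_{2n}^{k,l+1}[\phi]$. Taking $\phi=1$ and $\phi=z-x$ gives the first row.

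In a Pfaffian with indices $k,l$, the labels $d_0$ and $i$ represent the polynomials $1$ and $(x-1)x^i$, paired by $\mu^{k,l-1}$. The label $c_0$ represents $\delta'$, and the label $z$ represents $f\mapsto(f(z)-f(1))/(z-1)$. Let a tilde refer to the pair $(\delta',\mu^{k,l-1})$. By the same wedge identity and linearity in the row $z$,
\begin{align*}
\tau_{2n-1}^{k,l}&=\tilde\tau_{2n},&(z-1)T_{2n-1}^{k,l}&=\tilde T_{2n}(z)-\tilde T_{2n}(1),\\
\sigma_{2n}^{k,l}&=\tilde\tau_{2n+1},&(z-1)S_{2n}^{k,l}&=\tilde T_{2n+1}(z)-\tilde T_{2n+1}(1).
\end{align*}
Finally, $\tilde T_m(1)=(-1)^m\tilde\tau_m[x-1]$ by \eqref{heine}, and the step by $x-1$ takes $(\delta',\mu^{k,l-1})$ to $(\delta,\mu^{k,l})$. So $\tilde T_{2n}(1)=\tau_{2n}^{k,l}$ and $\tilde T_{2n+1}(1)=-\tau_{2n}^{k,l+1}$.
\end{proof}

The Christoffel steps of $(\delta',\mu^{k,l-1})$ by $x$, $x-1$ and $x(x-1)$ are the pairs
\[
(\delta'+\delta,\mu^{k+1,l-1}),\qquad(\delta,\mu^{k,l}),\qquad(\delta,\mu^{k+1,l}).
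\]
For even $m$, the quantities $\tau_m$ and $T_m$ do not depend on the linear form, and for odd $m$ they are linear in it. So Lemma \ref{dict} evaluates every term when \eqref{A} is applied to $(\delta',\mu^{k,l-1})$. At the indices $2n$ and $2n+1$, the identity $\mathrm A(1,x,x-1)$ becomes
\begin{subequations}\label{b9}
\begin{align}
\tau_{2n+2}^{k,l-1}\tau_{2n-2}^{k+1,l+1}&=\sigma_{2n}^{k,l}\tau_{2n}^{k+1,l}-(\sigma_{2n}^{k+1,l}+\tau_{2n}^{k+1,l})\tau_{2n}^{k,l}+\tau_{2n}^{k,l+1}\tau_{2n}^{k+1,l-1},\label{b9a}\\
\sigma_{2n+2}^{k,l}\tau_{2n}^{k+1,l}&=\tau_{2n+2}^{k,l-1}\tau_{2n}^{k+1,l+1}-\tau_{2n+2}^{k+1,l-1}\tau_{2n}^{k,l+1}+\tau_{2n+2}^{k,l}(\sigma_{2n}^{k+1,l}+\tau_{2n}^{k+1,l}).\label{b9b}
\end{align}
\end{subequations}
Now take $\mathrm A(x,x-1,z-x)$ at the same two indices. Eliminate $T_{2n}^{k+1,l-1}$ and $T_{2n+2}^{k,l-1}$ by \eqref{odd}, and cancel a factor $z-1$. This gives
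\begin{subequations}\label{w9}
\begin{align}
&\tau_{2n}^{k+1,l}S_{2n}^{k,l}=(\sigma_{2n}^{k+1,l}+\tau_{2n}^{k+1,l})T_{2n}^{k,l}-\tau_{2n}^{k,l+1}\bigl(zT_{2n-1}^{k+1,l}+\tau_{2n}^{k+1,l}\bigr)\notag\\
&\hspace{5cm}+z(z-1)\tau_{2n+1}^{k,l}T_{2n-2}^{k+1,l+1},\label{w9a}\\
&\tau_{2n+2}^{k,l}\bigl(zS_{2n}^{k+1,l}+zT_{2n}^{k+1,l}-\tau_{2n}^{k+1,l+1}\bigr)=z\sigma_{2n+2}^{k,l}T_{2n}^{k+1,l}-\tau_{2n}^{k+1,l+1}T_{2n+1}^{k,l}\notag\\
&\hspace{5cm}+(z-1)\tau_{2n+1}^{k+1,l}T_{2n}^{k,l+1}.\label{w9b}
\end{align}
\end{subequations}
Put $u_n^{k,l}=\tau_{2n+2}^{k,l-1}/\tau_{2n}^{k+1,l}$, $v_n^{k,l}=\sigma_{2n}^{k,l}/\tau_{2n}^{k,l}$ and $r_n^{k,l}=\tau_{2n}^{k,l}/\tau_{2n}^{k+1,l-1}$. Divide \eqref{b9b} by $\tau_{2n}^{k+1,l}\tau_{2n+2}^{k,l}$, and divide \eqref{b9a}, with $n$ replaced by $n+1$, by $\tau_{2n+2}^{k,l}\tau_{2n+2}^{k+1,l}$. We obtain
\begin{equation}\label{n9}
\begin{gathered}
v_{n+1}^{k,l}-v_n^{k+1,l}=1+\frac{u_n^{k,l}}{u_n^{k,l+1}}-\frac{r_n^{k,l+1}}{r_{n+1}^{k,l}},\qquad
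v_{n+1}^{k,l}-v_{n+1}^{k+1,l}=1+\frac{u_{n+1}^{k,l}}{u_n^{k,l+1}}-\frac{r_{n+1}^{k,l+1}}{r_{n+1}^{k,l}},\\
r_{n+1}^{k,l}\,u_n^{k+1,l}=u_n^{k,l+1}\,r_n^{k+1,l+1},
\end{gathered}
\end{equation}
where the last equation holds identically. We have thus proved the remaining case.

\begin{theorem}\label{thm:acc}
For these moments, the Pfaffians $\tau_{2n}^{k,l}$ and $\sigma_{2n}^{k,l}$ solve \eqref{b9} and \eqref{n9}, and the PSOPs and the polynomials $Q_{2n}$ satisfy \eqref{w9}.
\end{theorem}

Theorems \ref{thm:glv}, \ref{thm:toda}, \ref{thm:pade} and \ref{thm:acc}, together with Appendix \ref{app}, prove Theorem \ref{main}.

\begin{remark}
A few formulae above correct misprints in the arXiv text of \cite{CHHL}.
\begin{itemize}
\item The last denominators of \eqref{n6}, \eqref{n7} and \eqref{n8} are printed there as $w_n^{k,l+1}$, $u_n^{k+1}$ and $u_n^{k,l}$. The bilinear equations are the same as ours.
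\item In \eqref{w9a}, $Q_{2n}^{k+1,l}$ is printed for $Q_{2n}^{k,l}$. In \eqref{w9b}, the factor $z$ in front of $S$ is missing.
\item The double integral that satisfies \eqref{beta9} is
\[
\beta_i^{k,l}=\iint x^ky^{k+i}(x-1)^{l-1}(y-1)^l\,\omega(x,y)\rho(x)\rho(y)\,dx\,dy.
\]
\end{itemize}
\end{remark}

\section{Conclusion and discussion}\label{sec:conc}

The nine lattices come from one relation, \eqref{eq:four}, which says that $\beta\mu$ is the product of $\beta$ and $\mu$ after any number of contractions. If its three vectors are polynomials, we get the gLV lattices and both algorithms. If one of them represents a Gram step, we get the B-Toda lattices. The wave functions need no separate theory, because by \eqref{heine} the spectral parameter is one more Christoffel step.

The argument uses only the evolution of the moments, and it allows an arbitrary Gram step and arbitrary step parameters. We have not discussed the numerical use of the last two lattices. It rests on \eqref{w8}, \eqref{b8} and \eqref{n9} exactly as in \cite{CHHL}.

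\appendix

\section{On the multiple integrals}\label{app}

For completeness we derive the formulae of de Bruijn \cite{dB} and Schur \cite{Sch} in the form used above. Let the pair be given by \eqref{mom}, with absolutely convergent integrals. Let $\Pi(x_1,\dots,x_n)$ be the value $\Omega(e_1\wedge\dots\wedge e_n)$ for the auxiliary pair with $\beta(e_i)=1$ and $\mu(e_i,e_j)=\omega_{ij}:=\omega(x_i,x_j)$.

Each term of a Pfaffian is a product of integrals in separate variables. Hence
\[
\Omega(f_1\wedge\dots\wedge f_n)=\int\Pi(x_1,\dots,x_n)\prod_i f_i(x_i)\,d\nu(x_i).
\]
Since $\Pi$ is alternating, we may integrate over $x_1<\dots<x_n$ and replace $\prod_if_i(x_i)$ with $\det(f_i(x_j))$. For $f_i=\phi\,x^{i-1}$ this gives
\begin{equation}\label{int}
\tau_n[\phi]=\idotsint\limits_{x_1<\dots<x_n}\Pi(x_1,\dots,x_n)\prod_{i<j}(x_j-x_i)\prod_j\phi(x_j)\,d\nu(x_j).
\end{equation}
Taking $\phi=1$ gives $\tau_n$. Taking $\phi=z-x$ shows that $P_n(z)$ is the average of $\prod_j(z-x_j)$.

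For $\omega=\omega_q$, apply Lemma \ref{contr} to the auxiliary pair with $\xi=e_1$. Then
\[
\hat\beta(e_j)=\omega_{1j},\qquad \hat\mu(e_i,e_j)=\omega_{ij}+\omega_{1i}-\omega_{1j}=\omega_{1i}\,\omega_{1j}\,\omega_{ij}.
\]
The last equality is the addition theorem for $\tanh$, since $\omega_{ij}=\tanh\frac12\log(q(x_i)/q(x_j))$. So on $e_2,\dots,e_n$ the new pair is the old one evaluated on the vectors $\omega_{1j}e_j$. By induction,
\begin{equation}\label{schur}
\Pi(x_1,\dots,x_n)=\prod_{i<j}\frac{q(x_i)-q(x_j)}{q(x_i)+q(x_j)}.
\end{equation}
Suppose that the weight has a positive density and that $\Pi$ has a fixed strict sign almost everywhere on $x_1<\dots<x_n$. Then \eqref{int} shows that $\tau_n\ne0$. By \eqref{schur}, the condition on $\Pi$ holds whenever $q$ is positive and strictly increasing.

\begin{thebibliography}{99}
\bibitem{AHM} M.~Adler, E.~Horozov and P.~van Moerbeke, The Pfaff lattice and skew-orthogonal polynomials, \emph{Int. Math. Res. Not.} (1999), no.~11, 569--588.
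\bibitem{dB} N.~G. de Bruijn, On some multiple integrals involving determinants, \emph{J. Indian Math. Soc.} 19 (1955), 133--151.
\bibitem{CHHL} X.-K. Chang, Y.~He, X.-B. Hu and S.-H. Li, Partial-skew-orthogonal polynomials and related integrable lattices with Pfaffian tau-functions, arXiv:1712.06382.
\bibitem{Che} C.~Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia University Press, 1954.
\bibitem{DW} A.~W.~M. Dress and W.~Wenzel, A simple proof of an identity concerning Pfaffians of skew symmetric matrices, \emph{Adv. Math.} 112 (1995), 120--134.
\bibitem{FK} P.~J. Forrester and M.~Kieburg, Relating the Bures measure to the Cauchy two-matrix model, arXiv:1410.6883.
\bibitem{Hir} R.~Hirota, \emph{The Direct Method in Soliton Theory}, Cambridge University Press, 2004.
\bibitem{KL} V.~Kac and J.~van de Leur, The geometry of spinors and the multicomponent BKP and DKP hierarchies, \emph{CRM Proc. Lecture Notes} 14, Amer. Math. Soc., 1998.
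\bibitem{Knu} D.~E. Knuth, Overlapping Pfaffians, \emph{Electron. J. Combin.} 3 (1996), no.~2, R5.
\bibitem{vdL} J.~van de Leur, Matrix integrals and the geometry of spinors, arXiv:solv-int/9909028.
\bibitem{Li} S.-H. Li, Discrete integrable systems and condensation algorithms for Pfaffians, arXiv:2006.06221.
\bibitem{LY} S.-H. Li and G.-F. Yu, Christoffel transformations for (partial-)skew-orthogonal polynomials and applications, arXiv:2008.00273.
\bibitem{Man} M.~Ma\~nas, Multiple skew orthogonality of mixed type and the multicomponent Pfaff--Toda hierarchy, arXiv:2612.00619.
\bibitem{Miwa} T.~Miwa, On Hirota's difference equations, \emph{Proc. Japan Acad. Ser. A} 58 (1982), 9--12.
\bibitem{OST} A.~Yu. Orlov, T.~Shiota and K.~Takasaki, Pfaffian structures and certain solutions to BKP hierarchies I. Sums over partitions, arXiv:1201.4518.
\bibitem{Sch} I.~Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, \emph{J. Reine Angew. Math.} 139 (1911), 155--250.
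\end{thebibliography}

\end{document}
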